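\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\last}{last}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Almost Optimal Average-Case Distance Oracles\\for Weighted Unit-Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact distance queries in the weighted unit-disk graph with connectivity radius $r=\Omega(\sqrt{\log n/n})$ on $n$ random points of the unit square. This graph has $\Theta(m)$ edges in expectation, where $m=(nr)^2$. Karczmarz, Pawlewicz and Sankowski [SoCG '21] answer such queries in $\Ot(1/r^2+\sqrt n)$ expected time after near-linear preprocessing. Their query bound is never below $\sqrt n$, and is close to $n$ for sparse graphs.

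In this paper, we give an oracle with $m^{1+o(1)}$ preprocessing time and $n^{o(1)}$ expected query time that is exact on every input. For graphs of subpolynomial degree, this reduces the query time from $n^{1-o(1)}$ to $n^{o(1)}$ after $n^{1+o(1)}$ preprocessing. For polynomially small $r$, we prove that the space bound is almost optimal among oracles that answer by adding up stored distances. The main step is to show that all the almost shortest paths between two vertices together visit only polylogarithmically many vertices of any transversal strip of width $r$.

We also show that $O(n)$ preprocessing suffices for $\Ot(1/r^{7/4}+\sqrt n)$ query time, with all answers exact with high probability. This second result extends to every constant dimension, and is truly sublinear in the whole range of $r$.
\end{abstract}

\section{Introduction}
A \emph{distance oracle} is a data structure that reports the distance between any two vertices of a preprocessed graph. Ideally, building it would take about as long as reading the graph, and a query would take almost no time. For exact distances, this is known to be possible only in special graph classes. The main example is the class of planar graphs, where almost-linear space and subpolynomial query time were obtained in~\cite{CGMW19,LP}, and almost-linear preprocessing was recently added by Mozes and Prigan~\cite{MP}. These oracles rely on the fact that crossing paths share a vertex. It is natural to ask what can be done in geometric graphs, where paths may cross without meeting.

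\subsection{Shortest paths in weighted unit-disk graphs}
A \emph{weighted unit-disk graph} with \emph{connectivity radius} $r$ joins every two of its points that are at distance at most $r$, by an edge whose weight is that distance. In the plane, single-source shortest paths in such a graph take $O(n\log^2n)$ time~\cite{WX}, and even slightly less~\cite{BW}. There are very efficient $(1+\eps)$-approximate oracles~\cite{CS,BGW}, and for the \emph{unweighted} metric there is an exact oracle of slightly subquadratic size~\cite{CCGKLZ}. We know of no non-trivial worst-case exact oracle for the weighted metric.

Sedgewick and Vitter~\cite{SV} began the average-case study of the problem. In their model the points are uniform in $[0,1]^2$, and they bounded the expected time of $A^*$ search by $O(n)$. Karczmarz, Pawlewicz and Sankowski~\cite{KPS} search thin rectangles around the query segment instead. After near-linear preprocessing, their expected query time is $\Ot(1/r^2)+O(\sqrt n)$ in the plane, and $O(\min(1/r^{2d-1},n)+n^{1/d})$ in dimension $d\ge3$. Here and below, $\Ot$ hides powers of $\log n$. As far as we know, these are the best bounds to date.

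\subsection{Our results}
We use the model of~\cite{KPS}. The graph $G$ has $n$ independent uniform points of $[0,1]^d$ as vertices, and $(\beta\log n/n)^{1/d}\le r<1$ for a sufficiently large constant $\beta$. It has $\Theta(m)$ edges in expectation, where $m=n^2r^d$. Our main result removes both polynomial terms from the query time in the plane.

\begin{theorem}\label{t:main}
Let $d=2$ and let $1\le h\le\sqrt{\log n}$ be an integer. There is a distance oracle for $G$ with preprocessing time and space $m\,r^{-3/h}\log^{O(h)}n$ and expected query time $\log^{O(h)}n$. Its answers are exact for every point set, and with high probability the query bound holds for all pairs of vertices simultaneously.
\end{theorem}

A constant $h$ gives polylogarithmic query time after $O(m^{1+\eps})$ preprocessing, for any fixed $\eps>0$. Taking $h=\lceil\sqrt{\log n/\log\log n}\rceil$ gives $n^{o(1)}$ query time after $m^{1+o(1)}$ preprocessing. For $r=n^{-1/2+o(1)}$ we have $m=n^{1+o(1)}$, so preprocessing, space and query time are all optimal up to $n^{o(1)}$ factors.

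For larger $r$, this oracle is polynomially larger than that of~\cite{KPS}. We show that this is inherent in a natural class of oracles, which includes ours and hub labelings. An \emph{exact $Q$-hopset} is a set of additional edges, each weighted by the distance between its ends, after whose insertion every distance is attained by a path with at most $Q$ edges.

\begin{theorem}\label{t:lower}
Let $d=2$ and $1\le Q\le 1/(4r)$. With high probability, every exact $Q$-hopset of $G$ has at least $m/(Q^2\log^{O(1)}n)$ edges.
\end{theorem}

Thus, for $r\le n^{-\Omega(1)}$, one must store $m^{1-o(1)}$ distances in order to assemble every shortest path from $n^{o(1)}$ pieces. If only linear preprocessing is allowed, we can still lower the exponent of $1/r$, in every dimension.

\begin{theorem}\label{t:linear}
Let $d\ge2$ be constant. There is an oracle with $O(n)$ preprocessing time and space that, with high probability, answers all queries on $G$ exactly, each in $\Ot(1/r^{(3d+1)/4})+O(n^{1/d})$ time.
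\end{theorem}

In the plane, this is $\Ot(\sqrt n)$ for $r\ge n^{-2/7}$, compared with $r\ge n^{-1/4}$ in~\cite{KPS}, and it is $\Ot(n^{7/8})$ for all $r$. Unlike Theorem~\ref{t:main} and~\cite{KPS}, this oracle may err on a polynomially small fraction of point sets. We leave open whether $\Ot(n)$ space permits $\Ot(\sqrt n)$ query time for all $r$. The powers of $\log n$ in our bounds are very large, and we make no claim of practicality.

The idea behind Theorem~\ref{t:main} is as follows. Two crossing paths in $G$ can exchange their tails at a small additive cost, so distances satisfy the Monge inequality, familiar from planar graphs~\cite{FR}, up to a small error. This allows a binary search to discard every candidate vertex except those that lie on almost shortest paths. We prove that there are few of those, so we can examine them all and return the exact distance.

The recursive layout of our oracle comes from Charalampopoulos, Gawrychowski, Mozes and Weimann~\cite{CGMW19}, and recording how far each Voronoi cell reaches is an idea from their edit distance oracle~\cite{CGMW21}. What we add are search and construction procedures that tolerate the error, and the bound on almost shortest paths. That bound is in the spirit of the isolation lemma~\cite{MVV}. Its proof perturbs the environment slightly, as Dembin, Elboim and Peled~\cite{DEP} do in lattice first-passage percolation. The estimates on the length and straightness of paths, including the exponent $3/4$ behind Theorem~\ref{t:linear}, follow classical arguments in first-passage percolation~\cite{Kesten,Tal,NP,HN}; see~\cite{LV} for random geometric graphs of fixed density, and~\cite{BSS,AB} for sharper exponents in other models. We prove the versions we need, since they must hold uniformly in the density and up to the boundary.

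\section{Preliminaries}
We rescale by $L=1/r$. The vertex set $P$ then lies in $\Omega=[0,L]^d$, the connectivity radius is $1$, and the density is $\lambda=nr^d\ge\beta\log n$. Note that $m=n\lambda$. We write $|pq|$ for the Euclidean distance, assume that $n$ is large, and work in the real RAM with square roots and floors.

\emph{With high probability} (w.h.p.) means with probability at least $1-n^{-A}$, for any prescribed constant $A$. The constant $\beta$ and all hidden constants depend only on $A$ and $d$. We often use the following consequence of the Chernoff bound. In a family of polynomially many regions, each fixed or determined by two vertices, w.h.p.\ every region of volume $V$ contains $O(\lambda V+\log n)$ vertices.

For a locally finite set $X$ and arbitrary points $p,q$, an \emph{$X$-path} from $p$ to $q$ is a polygonal curve whose edges have length at most $1$ and whose inner vertices lie in $X$. Every subcurve of an $X$-path is an $X$-path. Let $D_X(p,q)$ be the least length of such a path, and let $D=D_P$. On vertices, $D$ is the distance in $G$. A \emph{geodesic} is a shortest $X$-path with the fewest vertices. Its non-consecutive vertices are more than $1$ apart, so a geodesic of length $w$ has at most $2w$ inner vertices.

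For a large constant $C_0$, put
\[
\rho=(C_0\log n/\lambda)^{1/(d-1)},\qquad \delta=72\rho^2 .
\]
We take $\beta$ so large that $\rho\le1/48$. A finite subset of a cube is \emph{dense} if it has a point within distance $\rho$ of every segment of length $1/8$ in that cube.

\begin{lemma}\label{l:dense}
If $X$ is dense in a cube, then all points $p,q,z$ of the cube satisfy
\[
D_X(p,q)\le(1+\delta)|pq|\qquad\text{and}\qquad D_X(p,q)\le D_X(p,z)+D_X(z,q)+2\delta .
\]
\end{lemma}
\begin{proof}
For the first bound, assume $|pq|>1$. Cut $pq$ into $\lceil2|pq|\rceil$ equal parts, whose length lies in $[1/3,1/2]$. For each cut point, choose a point of $X$ within $\rho$ of the subsegment of length $1/8$ centered there. Together with $p$ and $q$, these points form the \emph{chain} from $p$ to $q$. Consecutive points of the chain advance along $pq$ by between $1/6$ and $2/3$. Two points of the chain whose projections are $a$ apart are at distance at most
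\begin{equation}\label{eq:chain}
a+2\rho^2/a\le\min\{(1+\delta)a,\ a+\delta\}.
\end{equation}
So the chain is an $X$-path of the required length. For the second bound, concatenate shortest paths at $z$, and use the first bound to replace the two edges at $z$.
\end{proof}

In particular, moving an endpoint by at most $\delta$ changes $D_X$ by at most $3\delta$. For a cube of side $L'$ and $0\le t\le L'$, let $H_t$ be the homothety with ratio $1-t/L'$ about its center. It moves each point of the cube by at most $t\sqrt d/2$, to a position at least $t/2$ away from the boundary.

\begin{lemma}\label{l:tiles}
W.h.p.\ $P$ is dense in $\Omega$, and for $d=2$ this can be certified in $\Ot(m)$ time.
\end{lemma}
\begin{proof}
For each direction in a $\rho$-net of the unit sphere, tile the space by boxes with side $c_0$ in that direction and $c_0\rho$ in the others, where $c_0=c_0(d)$ is small. A tile inside $\Omega$ is empty with probability at most $\exp(-c_0^dC_0\log n)$, so w.h.p.\ none is empty. For $d=2$, we check this by bucketing the points in each of the $O(\lambda)$ tilings.

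Suppose no tile inside $\Omega$ is empty, and apply $H_{\rho/\sqrt d}$ to a given segment of length $1/8$. In the tiling for the nearest direction, the tile containing the midpoint of the image lies within $O(c_0\rho)$ of the image. Hence it lies inside $\Omega$ and within $\rho$ of the given segment.
\end{proof}

\section{The distance oracle}\label{s:oracle}
In this section $d=2$. For a large constant $C_1$, set
\[
k=\lceil\log^{26}n\rceil,\qquad \eps=\log^{-3}n,\qquad \eta=C_1k^2/\lambda^2 .
\]
We use $\lceil4\lambda\rceil$ coordinate systems, called \emph{frames}, whose $x$-axes have equally spaced directions. Each is translated so that $1\le x<3L$ on $\Omega$. In a fixed frame, the \emph{column} of a vertex $v$ is $c(v)=\lfloor x_v\rfloor$, and $\spn(u,v)=|c(u)-c(v)|$. The vertices of a column are ordered by their height $y$. A path has a vertex in every column between those of its ends.

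\begin{definition}
A pair of vertices $(u,v)$ is \emph{$\sigma$-flat} if $\spn(u,v)\ge k$ and $|y_u-y_v|\le\sigma\spn(u,v)/\lambda$.
\end{definition}

If $|uv|>3k$, then $(u,v)$ is $1$-flat in the frame closest to the direction of $uv$. W.h.p.\ every column has $\Ot(\lambda L)$ vertices, and every vertex forms $10$-flat pairs with $\Ot(J)$ vertices of any column at distance $J$. The oracle rests on two lemmas, proved in Sections~\ref{s:straight} and~\ref{s:few}.

\begin{lemma}\label{l:test}
There is a test that w.h.p.\ runs in $\Ot(m)$ time and accepts $P$. Whenever it accepts, it has computed $D(u,v)$ for all vertices with $|uv|\le3k$, and the following hold in every frame.
\begin{itemize}
\item[(W)] If $(u,v)$ is $\sigma$-flat with $\sigma\le10$, then any two vertices $z,z'$ on a shortest $u$--$v$ path satisfy $|y_z-y_{z'}|\le(\sigma+\eps)\max\{\spn(z,z'),k\}/\lambda$.
\item[(M)] If $s\le s'$ lie in one column, $v\le v'$ lie in another, and $(s,v')$ and $(s',v)$ are $10$-flat, then $D(s,v)+D(s',v')\le D(s,v')+D(s',v)+\eta$.
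\end{itemize}
\end{lemma}

\begin{lemma}\label{l:few}
There is $K=\log^{O(1)}n$ such that w.h.p., in every frame and for every $10$-flat pair $(u,v)$, each column has at most $K$ vertices $s$ with $D(u,s)+D(s,v)\le D(u,v)+4\eta$.
\end{lemma}

Assume that the test accepts. Correctness will follow from Lemma~\ref{l:test} alone; Lemma~\ref{l:few} and the vertex counts affect only running times.

Fix a source $u$. We will consider \emph{sites} $s$ in one column and \emph{targets} $v$ beyond that column, with every site--target pair $10$-flat. Define the \emph{slack}
\[
f_v(s)=D(u,s)+D(s,v)-D(u,v)\ge0,
\]
and call $s$ \emph{optimal} for $v$ if $f_v(s)=0$. Let $v,v'$ be targets in one column. If $s\le s'$ and $v\le v'$, or if $s\ge s'$ and $v\ge v'$, then (M) gives
\begin{equation}\label{eq:monge}
f_v(s')-f_v(s)\ge f_{v'}(s')-f_{v'}(s)-\eta .
\end{equation}
Taking $s'$ to be optimal for $v$, we obtain an elimination rule.

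\begin{observation}\label{o:rule}
Let $s^*$ be optimal for $v$, and let $f_v(s)>\eta$. If $s<s^*$, then $s$ is not optimal for any $v'\ge v$. If $s>s^*$, then $s$ is not optimal for any $v'\le v$.
\end{observation}

\subsection{Preprocessing}
The \emph{$\sigma$-table} of two columns stores the distances of all $\sigma$-flat pairs between them.

\begin{lemma}\label{l:table}
The $3$-table of two columns at distance $J$ can be computed in $\Ot(\lambda LJ)$ time.
\end{lemma}
\begin{proof}
If $J<2k$, the test has already found these distances. Otherwise, to compute a $\sigma$-table, we first compute recursively the two $(\sigma+\eps)$-tables involving the middle column. The depth is $O(\log n)$, so $\sigma=3+o(1)$ throughout.

Fix $u$ in the first column. Its sites are its $(\sigma+\eps)$-flat partners in the middle column, and its targets are its $\sigma$-flat partners in the last one. Every site--target pair is $(9+o(1))$-flat. Say that $s$ is \emph{in range} of $v$ if $(s,v)$ is $(\sigma+\eps)$-flat. By (W), each target has an optimal site, and all its optimal sites are in range.

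We recursively process an interval $T$ of targets together with a set $U$ that contains all their optimal sites. For the median $v$ of $T$, look up $D(u,s)+D(s,v)$ for all $s\in U$ in range of $v$. This yields $D(u,v)$, an optimal site and the slacks. Now distribute $U$ between the two halves of $T\setminus\{v\}$. A site that is out of range and above $v$ is out of range of all lower targets, so it goes to the upper half only; the case of a site below $v$ is symmetric. A site in range with slack greater than $\eta$ goes to one half, by Observation~\ref{o:rule}. The remaining at most $K$ sites go to both halves. On each level of this recursion, the sets $U$ have total size $\Ot(KJ)=\Ot(J)$. It remains to sum over the $\Ot(\lambda L)$ sources and over the recursion on columns.
\end{proof}

Let $B=\lceil(3L)^{1/h}\rceil$, $g_0=1$, and $g_t=B^{t-1}$ for $t\ge1$. Let $\sigma_t=1+t/\log n$.

\begin{definition}
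For $0\le t<h$, a \emph{$t$-pair} is a $\sigma_t$-flat ordered pair $(u,v)$ such that $g_t$ divides $c(u)$ and $g_{t+1}$ divides $c(v)$. It is \emph{short} if $\spn(u,v)\le k^2g_{t+2}$, and \emph{long} otherwise.
\end{definition}

Every $1$-flat pair is a $0$-pair, and every $(h-1)$-pair is short. We store the distances of all short pairs, using Lemma~\ref{l:table}.

To handle long pairs, fix $t\le h-2$ and a source $u$ with $g_t\mid c(u)$. We describe the structure to the right of $u$; the left side is symmetric. The \emph{site column} is the least multiple of $g_{t+2}$ that is at least $c(u)+k$. The set $S$ of sites consists of the $3$-flat partners of $u$ in this column. We store $D(u,s)$ for all $s\in S$, again using Lemma~\ref{l:table}. The \emph{target columns} are the multiples of $g_{t+1}$ greater than $c(u)+k^2g_{t+2}$. A \emph{$\sigma$-target} is a $\sigma$-flat partner of $u$ in a target column.

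If $s$ is a site and $v$ is in a target column, then $\spn(u,s)\le(2/k)\spn(u,v)$. Hence, for $\sigma\le3$,
\begin{equation}\label{eq:flat}
\text{if one of $(u,v)$ and $(s,v)$ is $\sigma$-flat, then the other is $(\sigma+\eps)$-flat.}
\end{equation}
Put $\sigma^+=\sigma_{t+1}-\eps$. Every $\sigma^+$-target $v$ has an optimal site by (W), and $(v,s)$ is a $(t+1)$-pair for every site $s$ by~\eqref{eq:flat}. So one query on a $(t+1)$-pair yields $D(u,s)+D(s,v)$. We call this a \emph{probe}. Probes reveal $f_v$ up to an additive constant.

A site $s$ is \emph{alive} in a target column if $f_w(s)\le\eta$ for some $3$-target $w$ in that column. For each site we store a number $\last(s)$, such that the sets $A_j=\{s\in S:\last(s)\ge j\}$ satisfy the following for every target column $j$.
\begin{itemize}
\item[(I1)] Every site of $A_j$ is alive in column $j$.
\item[(I2)] $A_j$ contains every site that is optimal for a $\sigma_t$-target in column $j$.
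\end{itemize}
A dynamic range tree of size $\Ot(|S|)$ gives access to each sorted set $A_j$ by rank, and supports changes of $\last$, in $\Ot(1)$ time. We compute the numbers $\last(s)$ in Section~\ref{s:last}.

\subsection{Query algorithm}
If $|uv|\le3k$, the answer is stored. Otherwise, we pick a frame in which $(u,v)$ is a $0$-pair. A short pair is answered by a lookup. By (I2), a long $t$-pair $(u,v)$ is answered by minimizing $f_v$ over $A_{c(v)}$, as follows.

\begin{lemma}\label{l:search}
Assume (I1). For any $\sigma^+$-target $v$ in column $j$, we can minimize $f_v$ over $A_j$ using $\Ot(1)$ probes and additional time.
\end{lemma}
\begin{proof}
Let $b\in A_j$, and let $w$ be a $3$-target in column $j$ with $f_w(b)\le\eta$. The \emph{uphill side} of $b$ consists of the sites above $b$ if $w\ge v$, and of those below $b$ otherwise. By~\eqref{eq:monge}, every $s$ on the uphill side satisfies
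\begin{equation}\label{eq:uphill}
f_v(s)-f_v(b)\ge f_w(s)-2\eta\ge-2\eta .
\end{equation}

We maintain an interval of $A_j$ that contains a minimizer. Probe its median $b$, and then move outwards, alternating between the two sides, until a site $s$ with $f_v(s)>f_v(b)+2\eta$ is found. If there is none, we have probed the whole interval and are done. Otherwise, apply~\eqref{eq:uphill} with $s$ in the role of $b$. It shows that $b$ is not on the uphill side of $s$, and therefore that every $s'$ beyond $s$ has $f_v(s')\ge f_v(s)-2\eta>f_v(b)$. We discard $s$ and everything beyond it, and repeat.

By Lemma~\ref{l:few} for $(u,w)$ and by~\eqref{eq:uphill}, all but $K$ sites on the uphill side of $b$ stop the scan. So a round makes $O(K)$ probes and reduces a length $N>2K+3$ to at most $N/2+K+1$. Every round but the last discards a site, so there are $O(\log n+K)$ rounds.
\end{proof}

\subsection{Generation of the sets $A_j$}\label{s:last}
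\begin{lemma}\label{l:build}
Numbers $\last(s)$ satisfying (I1) and (I2) can be computed using $\Ot(|S|)$ probes and additional time.
\end{lemma}
\begin{proof}
Start with $\last(s)=-\infty$. We raise $\last(s)$ to $j$ only after finding a $\sigma^+$-target $v$ in column $j$ with $f_v(s)\le\eta$. This preserves (I1). Indeed, let $w$ be a vertex of a shortest $s$--$v$ path in a target column $j'\le j$. By~\eqref{eq:flat} and (W), it is a $3$-target. Moreover $f_w(s)\le f_v(s)$, because $D(s,v)=D(s,w)+D(w,v)$ and $D(u,v)\le D(u,w)+D(w,v)$.

\emph{One column.} The procedure $\textsc{Scan}(T,U)$ takes an interval $T$ of $\sigma^+$-targets in column $j$, all of whose optimal sites lie in $U\cup A_j$. It puts all these optimal sites into $A_j$. If $T$ or $U$ is empty, it stops. Otherwise, for the median $v$ of $T$, it probes all of $U$ and applies Lemma~\ref{l:search} to $A_j$. This gives $D(u,v)$ and an optimal site. For each $s\in U$ with $f_v(s)\le\eta$, it raises $\last(s)$ to at least $j$. By Observation~\ref{o:rule}, each other site of $U$ is needed by at most one half of $T\setminus\{v\}$, and we recurse on the halves accordingly. The sets passed down are disjoint, so the total cost is $\Ot(|U|)$.

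\emph{All columns.} The procedure $\textsc{Build}(I,U,\sigma)$ takes an interval $I$ of target columns such that, for each $j\in I$, all optimal sites of the $\sigma$-targets in column $j$ lie in $U\cup A_j$. The first call has all target columns, $U=S$ and $\sigma=\sigma^+$. If $I$ or $U$ is empty, it stops. Otherwise, it runs $\textsc{Scan}$ with $U$ on the $\sigma$-targets of the median column $j$, and sets $U^+=U\cap A_j$ and $U^-=U\setminus A_j$. It then recurses, with parameter $\sigma-\eps$, on the columns before $j$ with $U^-$ and on the columns after $j$ with $U^+$.

The first recursive call is valid because $U^+\subseteq A_j\subseteq A_{j'}$ for $j'<j$. For the second, let $s\in U$ be optimal for a $(\sigma-\eps)$-target $v$ beyond column $j$. A shortest $u$--$v$ path through $s$ has a vertex $w$ in column $j$ after $s$. By (W), $w$ is a $\sigma$-target, and $s$ is optimal for it. Hence $s\in U^+$.

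The depth is $O(\log n)$, so $\sigma$ never drops below $\sigma^+-O(\eps\log n)\ge\sigma_t$. This gives (I2). Each site takes part in $O(\log n)$ calls of $\textsc{Build}$, which gives the cost bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a frame and $t$. There are $O(L/g_t)$ source columns. Each needs $O(k^2B)$ tables, to columns at distance at most $k^2B^2g_t$. By Lemma~\ref{l:table}, these take $\Ot(\lambda L^2B^3)=\Ot(nB^3)$ time and space. This also bounds the total size of the sets $S$. Over all frames and all $t$, the total is $\Ot(mB^3)=\Ot(mr^{-3/h})$.

By Lemma~\ref{l:search}, a query on a $t$-pair makes $\Ot(1)$ queries on $(t+1)$-pairs. So every query takes $\log^{O(h)}n$ time, and returns a sum of at most $h$ stored distances. We apply Lemma~\ref{l:build} for $t=h-2,\ldots,0$ in this order, so that probes are available when needed. This takes $mr^{-3/h}\log^{O(h)}n$ time.

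If the test rejects, or if the preprocessing or a query exceeds its time bound, we abandon it and answer by Dijkstra's algorithm on $G$ in $O(n^2)$ time. The oracle is therefore always exact. The probability that this fallback is ever used is at most $n^{-2}$, so it adds $O(1)$ to the expected query time.
\end{proof}

\section{Lengths of shortest paths}\label{s:length}
We now turn to the probabilistic analysis. In this section $d\ge2$ is arbitrary.

\begin{lemma}\label{l:shape}
There are $\gamma\in[1,1+\delta]$ and $\kappa=\Theta(\delta\sqrt{\log n})$ such that w.h.p., for all $p,q\in\Omega$,
\[
\bigl|D(p,q)-\gamma|pq|\bigr|\le\kappa\sqrt{1+|pq|},
\]
and every shortest $P$-path from $p$ to $q$ stays within $O(\sqrt\kappa\,(1+|pq|)^{3/4})$ of the segment $pq$.
\end{lemma}

Here and in Section~\ref{s:few}, we take $P=P^*\cap\Omega$, where $P^*$ is a Poisson process of intensity $\lambda$ in $\mathbb R^d$. Conditioning on $|P|=n$ recovers our model and multiplies failure probabilities by only $O(\sqrt n)$.

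\begin{proof}
Put $\kappa_0=\delta\sqrt{\log n}$, $E(\ell)=\kappa_0\sqrt{1+\ell}$ and $D^*=D_{P^*}$. The law of $D^*(p,q)$ depends only on $\ell=|pq|$; let $\mu(\ell)$ be its least median. Let $\Omega'$ and $\Omega''$ be the cubes concentric with $\Omega$ of sides $5dL$ and $25d^2L$. As in Lemma~\ref{l:tiles}, w.h.p.\ $P$ is dense in $\Omega$ and $X=P^*\cap\Omega''$ is dense in $\Omega''$. When $X$ is dense, Lemma~\ref{l:dense} shows that $D^*=D_X$ on $\Omega'$, and that shortest $P^*$-paths between points of $\Omega$ stay in $\Omega'$. It also gives $\ell\le\mu(\ell)\le(1+\delta)\ell$ for all distances $\ell$ occurring in $\Omega'$.

\emph{Concentration.} We use this consequence of Talagrand's convex distance inequality~\cite[Theorem~4.1.1]{Tal}. Let $\mathcal A,\mathcal B$ be events in a product space. Suppose each outcome in $\mathcal A$ has a set of at most $N$ coordinates, in at least $j$ of which it differs from any outcome in $\mathcal B$. Then $\Pr[\mathcal A]\Pr[\mathcal B]\le\exp(-j^2/(4N))$.

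As coordinates, take the contents of the cells in a finite partition of $\Omega''$ into sets of diameter at most $1$. Fix $p,q\in\Omega'$. For dense $X$, a geodesic has at most $N=3(1+\ell)$ inner vertices, at most two in each cell. If another dense set $X'$ differs from $X$ in $j$ of these cells, then Lemma~\ref{l:dense}, applied at each missing vertex, gives $D_{X'}(p,q)\le D_X(p,q)+4\delta j$. So for all $a$ and $j>0$,
\[
\Pr[X\text{ dense},\ D_X(p,q)\le a]\cdot\Pr[X\text{ dense},\ D_X(p,q)\ge a+4\delta j]\le\exp(-j^2/(4N)).
\]
Let $j$ be a large multiple of $\sqrt{N\log n}$, and take $a=\mu(\ell)$ and $a=\mu(\ell)-4\delta j$ in turn. We get that w.h.p.
\begin{equation}\label{eq:conc}
D^*(p,q)=\mu(|pq|)+O(E(|pq|)).
\end{equation}
If $p',q'\in\Omega'$ are within $\delta$ of $p,q$, then with positive probability $X$ is dense and~\eqref{eq:conc} holds for both pairs. Hence $\mu(|p'q'|)=\mu(|pq|)+O(E(|pq|))$. A union bound over a $\delta$-net, which has polynomial size, now shows that w.h.p.\ \eqref{eq:conc} holds for all $p,q\in\Omega'$ at once. We assume these events below.

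\emph{Linearity.} Let $\ell_0$ be the diameter of $\Omega$, and take $p,q\in\Omega$ with $|pq|=a+b\le\ell_0$. Splitting the segment and using Lemma~\ref{l:dense} gives $\mu(a+b)\le\mu(a)+\mu(b)+O(E(a+b))$. Conversely, a shortest path contains a point $z$ with $|pz|=a$, followed by a point $z'$ with $|z'q|=b$, and $D^*(p,q)\ge D^*(p,z)+D^*(z',q)$. Thus $\mu(a+b)=\mu(a)+\mu(b)+O(E(a+b))$.

Put $\gamma=\mu(\ell_0)/\ell_0$, $\phi(\ell)=|\mu(\ell)-\gamma\ell|$ and $\Phi=\sup_{\ell\le\ell_0}\phi(\ell)/E(\ell)<\infty$. For $\ell\le\ell_0/2$, we have $\phi(\ell)\le\phi(2\ell)/2+O(E(\ell))\le(\Phi/\sqrt2+O(1))E(\ell)$. For larger $\ell$, the same bound follows from $\phi(\ell)\le\phi(\ell_0-\ell)+O(E(\ell))$. Hence $\Phi=O(1)$, and
\begin{equation}\label{eq:star}
D^*(p,q)=\gamma|pq|+O(E(|pq|))\qquad\text{for all }p,q\in\Omega .
\end{equation}

\emph{Width.} Let $p,q\in\Omega$ and $\ell\ge\max\{1,|pq|\}$. By~\eqref{eq:star}, any $z\in\Omega$ on a shortest $P^*$-path from $p$ to $q$ has $W=|pz|+|zq|\le\min\{2\ell,\,|pq|+O(E(\ell))\}$. Its distance from the segment $pq$ is at most $\frac12\sqrt{W^2-|pq|^2}$, which is at most $w(\ell)=C\sqrt{\kappa_0}\,\ell^{3/4}$ for a constant $C$. If both $p$ and $q$ are more than $w(\ell)$ away from $\partial\Omega$, the path therefore cannot reach $\partial\Omega$, and $D(p,q)=D^*(p,q)$.

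\emph{The boundary.} Since $D\ge D^*$, it remains to bound $D(p,q)$ from above. Let $\ell=|pq|$ and $t(a)=3w(3a)$. Choose $1\le a^*=O(1+\kappa_0^2)$ such that $t(a)\le a/d$ for all $a\ge a^*$. If $\ell\le3a^*$, then $D(p,q)-\ell\le\delta\ell=O(E(\ell))$, as required.

Otherwise, cut $pq$ at the distances $\ell/2,\ell/4,\ldots$ from either end, for as long as these are at least $a^*$. Apply $H_{t(a)}$ to each cut point at distance $a$ from the nearer end; this moves it by at most $a/2$. An inner piece of length $a$ becomes a segment of length at most $3a$, with both ends more than $w(3a)$ away from $\partial\Omega$. The two outer pieces become segments of length at most $3a^*$. In both cases, the $D$-distance between the ends of the new segment is at most $\gamma$ times its length plus $O(E(a))$.

Let $\e$ be the unit vector along $pq$, and write the new segments as vectors $a_i\e+b_i$, where $a_i$ are the old lengths. Then $\sum_ib_i=0$ and $|b_i|^2/a_i=O(E(a_i))$. Since
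\[
|a_i\e+b_i|\le a_i+\langle\e,b_i\rangle+|b_i|^2/(2a_i),
\]
joining the pieces by Lemma~\ref{l:dense} gives $D(p,q)\le\gamma\ell+O(\sum_iE(a_i))=\gamma\ell+O(E(\ell))$. So~\eqref{eq:star} holds for $D$, and the width argument applies to $P$-paths as well.
\end{proof}

\section{Straightness and the Monge inequality}\label{s:straight}
\begin{definition}
Let $\alpha\le1\le M$ and $\alpha^2M\ge\delta$. The set $P$ is \emph{$(\alpha,M)$-regular} if it is dense and, for some $\gamma\in[1,1+\delta]$, all $p,q\in\Omega$ satisfy $\bigl|D(p,q)-\gamma|pq|\bigr|\le\alpha^2(|pq|+M)$.
\end{definition}

Since $\sqrt{1+\ell}\le(\ell+M)/\sqrt M$, Lemmas~\ref{l:tiles} and~\ref{l:shape} imply that w.h.p.
\begin{equation}\label{eq:regular}
P\text{ is $(\alpha,M)$-regular whenever } M\ge1\text{ and }\kappa/\sqrt M\le\alpha^2\le1 .
\end{equation}

\begin{lemma}\label{l:straight}
Let $P$ be $(\alpha,M)$-regular, let $p\ne q$ lie in $\Omega$, and let $\e=(q-p)/|pq|$. Let $\pi$ be a $P$-path from $p$ to $q$ of length at most $D(p,q)+\alpha^2M$. If a piece of $\pi$ runs from $z$ to $z'$ and has length $\gamma\tau$, then
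\[
|z'-z-\tau\e|=O(\alpha\log n)\cdot(\tau+M).
\]
\end{lemma}
\begin{proof}
Parameterize $\pi$ by $[0,T]$ with speed $\gamma$. By Lemma~\ref{l:dense}, every piece satisfies $D(z,z')\le\gamma\tau\le D(z,z')+\alpha^2M+4\delta$, and so $|zz'|=\tau+O(\alpha^2(\tau+M))$. Take an interval $I=[a,b]$, and let $o=\pi((1-\theta)a+\theta b)$ with $\theta\in[0,1]$. Consider the identity
\[
|o-(1-\theta)\pi(a)-\theta\pi(b)|^2=(1-\theta)|o-\pi(a)|^2+\theta|o-\pi(b)|^2-\theta(1-\theta)|\pi(b)-\pi(a)|^2 .
\]
Its right side vanishes if the three distances are replaced by the corresponding durations. So it is $O(\alpha^2(|I|+M)^2)$. Writing $V(I)=(\pi(b)-\pi(a))/|I|$, we obtain
\[
|I'|\cdot|V(I')-V(I)|=O(\alpha(|I|+M))\qquad\text{for }I'\subseteq I .
\]
Let $I_0$ be the interval of the given piece. Choose $I_0\subseteq I_1\subseteq\cdots$ with $|I_j|=\min\{T,2^j(\tau+M)\}$ for $j\ge1$, reaching $[0,T]$ in $O(\log n)$ steps. Each step changes $\tau V$ by $O(\alpha(\tau+M))$. Finally, $\tau|V([0,T])-\e|=(\tau/T)\bigl||pq|-T\bigr|=O(\alpha^2(\tau+M))$.
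\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:test}]
Put $\alpha_0=1/(\lambda\log^5n)$ and $\xi=\alpha_0^2k/10$. For $d=2$ we have $\kappa=O(\log^{5/2}n/\lambda^2)$, so $\delta\le\kappa\sqrt{1+3k}=o(\xi)$.

\emph{The test.} First certify density by Lemma~\ref{l:tiles}. Then, from each vertex $u$, run the near-linear single-source algorithm of~\cite{WX} on the vertices within distance $4k$ of $u$. By Lemma~\ref{l:dense}, this finds $D(u,v)$ whenever $|uv|\le3k$. Accept if some $\gamma\in[1,1+\delta]$ satisfies $|D(u,v)-\gamma|uv||\le\xi$ for all these pairs; this amounts to intersecting intervals. W.h.p.\ each run involves $\Ot(\lambda)$ vertices, and the test accepts by Lemma~\ref{l:shape}.

\emph{Acceptance implies $(\alpha_0,k)$-regularity.} The case $|pq|\le1$ is trivial. Otherwise, take either the chain or a geodesic from $p$ to $q$. Apart from its first and last edges, it splits into at most $|pq|/k+1$ pieces of at most $3k$ edges each, and the ends of each piece form a tested pair. For the chain, \eqref{eq:chain} gives $D(p,q)\le\gamma|pq|+(|pq|/k+1)(\xi+2\delta)+2\delta$. For the geodesic, the Euclidean triangle inequality gives $D(p,q)\ge\gamma|pq|-(|pq|/k+1)\xi-2\delta$. Both errors are at most $\alpha_0^2(|pq|+k)$.

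\emph{Property (W).} Let $N=\max\{\spn(z,z'),k\}$. The direction $\e$ of $uv$ has $|\e_y/\e_x|\le(\sigma+20/k)/\lambda$. By Lemma~\ref{l:straight}, we may write $z'-z=\tau\e+w$, where $|w|\le\theta(\tau+k)$ and $\theta=O(1/(\lambda\log^4n))$. Comparing $x$-coordinates gives $\tau|\e_x|\le N+1+|w|$, so $\tau\le2N$ and $|w|\le3\theta N$. Therefore
\[
|y_z-y_{z'}|\le|\e_y/\e_x|(N+1+3\theta N)+3\theta N\le(\sigma+\eps)N/\lambda .
\]

\emph{Property (M).} By symmetry, assume $i=c(s)<c(v)=j$. On a shortest $s$--$v'$ path, let $z_c$ be the first vertex in column $c$ for $i\le c<j$, and let $z_j=v'$. Define $z'_c$ in the same way on a shortest $s'$--$v$ path. The height of $z_c$ minus that of $z'_c$ is non-positive for $c=i$ and non-negative for $c=j$. By (W), each height changes by $O(k/\lambda)$ from one column to the next. So for some $c\le j-2$, the heights of $z_c,z'_c,z_{c+2},z'_{c+2}$ are within $O(k/\lambda)$ of each other.

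The $x$-coordinates of $z_c$ and $z'_{c+2}$ differ by between $1$ and $3$. By Lemma~\ref{l:dense}, $D(z_c,z'_{c+2})$ exceeds this difference by $O(\delta+k^2/\lambda^2)$, and the same holds for $z'_c$ and $z_{c+2}$. Every distance is at least the difference of $x$-coordinates, so for large $C_1$,
\[
D(z_c,z'_{c+2})+D(z'_c,z_{c+2})\le D(z_c,z_{c+2})+D(z'_c,z'_{c+2})+\eta .
\]
Exchanging the tails of the two paths proves (M).
\end{proof}

\section{Almost shortest paths}\label{s:few}
This section proves Lemma~\ref{l:few}, so $d=2$. We will add random points to a box of polylogarithmic length. They will be too few to change the distribution much, but enough to shorten an almost shortest path through the box by more than its slack. It will follow that only a few boxes can be nearly tied for the shortest path. Put
\[
\Delta=5\eta,\qquad k'=\Delta/\alpha_0^2,\qquad\nu=1/k'^2 .
\]
Note that $k'\ge k$, and that $\lambda^2\Delta$, $k'$ and $1/\nu$ are polylogarithmic.

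\subsection{Bends}
Three consecutive vertices $v_1,v_2,v_3$ of a path form a \emph{bend} if $|v_2v_3|<1-\nu$ and $v_3$ is at distance at least $1/(20\lambda)$ from the line $v_1v_2$.

\begin{lemma}\label{l:bends}
W.h.p., in every frame, every simple path in $G$ with $\lceil\log^2n\rceil+2$ vertices, whose edges change height by at most $k'/\lambda$, has a bend.
\end{lemma}
\begin{proof}
Given $v_1,v_2$, the admissible positions of $v_3$ with $|v_2v_3|\ge1-\nu$ have area $O(\nu k'/\lambda)=o(1/\lambda)$. Those within $1/(20\lambda)$ of the line have area at most $1/(5\lambda)$. So in each frame, the expected number of such paths without a bend is $O(n\lambda\,2^{-\log^2n})$.
\end{proof}

\begin{lemma}\label{l:gain}
Let $v_1,v_2,v_3$ be a bend of a geodesic. The triangle $v_1v_2v_3$ contains a region $Z$ of area $\Omega(\nu^4/\lambda)$, within $\nu$ of $v_2$, such that replacing $v_2$ by any point of $Z$ keeps both edges of length at most $1$ and shortens the path by $\Omega(\nu^3/\lambda^2)$.
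\end{lemma}
\begin{proof}
We have $1<|v_1v_3|\le2$, so $v_1v_3$ is the longest side and contains the foot $o$ of the altitude from $v_2$. Also $|v_1v_2|\ge|v_1o|\ge|v_1v_3|-|v_2v_3|>\nu$. The triangle thus has area at least $\nu/(40\lambda)$, and its altitude $H=|v_2o|$ is at least $\nu/(40\lambda)$ as well. Let
\[
Z=\{v_2+\theta(o-v_2)+\theta'(v_1-v_2):\ \theta,\theta'\in[\nu/4,\nu/2]\}.
\]
Its area is $(\nu/4)^2H|v_1o|=\Omega(\nu^4/\lambda)$. Each $z\in Z$ lies in the triangle $v_1v_2o$, so $|v_1z|\le1$. It is within $\nu$ of $v_2$, so $|zv_3|\le1$. The convex function $F(z)=|v_1z|+|zv_3|$ equals $|v_1v_3|$ at $v_1$ and at $o$. Moreover, $F(v_2)\ge\sqrt{|v_1v_3|^2+4H^2}$, which gives $F(v_2)-|v_1v_3|\ge H^2$. By convexity, $F(z)\le F(v_2)-\nu H^2/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:few}}
Replace $u,v$ by nearest points $p,q$ of a fixed $\delta$-net of $\Omega$. Every vertex $s$ counted in the lemma then satisfies
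\begin{equation}\label{eq:near}
D(p,s)+D(s,q)\le D(p,q)+\Delta ,
\end{equation}
since $12\delta\le\eta$. The direction $\e$ of $pq$ has $|\e_y|\le11/\lambda$. By a union bound, it suffices to fix a frame, such points $p,q$ and a column $c$, and to count the vertices of that column that satisfy~\eqref{eq:near}.

Let $M=\log^an$ for a sufficiently large constant $a$, and put $b=M^{4/5}/\lambda$ and $\zeta=M^{-19/20}$. Let $y'(z)$ be the signed distance of $z$ from the line $pq$. For integers $i$, define the convex \emph{boxes}
\[
R_i=\{z\in\Omega:\ |x_z-c|\le M,\ |y'(z)-ib|<b\}.
\]
Only $O(n)$ of them are non-empty sets, and boxes whose indices have the same parity are disjoint. Each contains at most $5M^{9/5}$ vertices in expectation, and at most $M^2$ w.h.p. So it suffices to cover the vertices in question by $O(\log^2n)$ boxes.

To \emph{sprinkle} a box is to add to it an independent Poisson process of intensity $\zeta\lambda$. A path $\pi$ from $p$ to $q$ is \emph{improvable in $R_i$} if, with probability at least $1/2$, its vertices and the points sprinkled in $R_i$ support a $p$--$q$ path that is shorter by more than $\Delta$. This property depends only on $\pi$ and $R_i$.

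\paragraph{Almost shortest paths are improvable.}
Assume~\eqref{eq:regular} and the conclusion of Lemma~\ref{l:bends}. Let $s$ in column $c$ satisfy~\eqref{eq:near}, and let $\pi$ consist of geodesics from $p$ to $s$ and from $s$ to $q$. Lemma~\ref{l:straight} with parameters $(\alpha_0,k')$ shows that each edge of $\pi$ changes height by at most $k'/\lambda$. We also apply that lemma with $M$ and $\alpha^2=\kappa/\sqrt M$, as we may since $\kappa\sqrt M\ge\Delta$. Here $\alpha\log n=o(b/M)$. Hence any two points of $\pi$ whose $x$-coordinates differ by $O(M)$ have $\tau=O(M)$, and their values of $y'$ differ by $o(b)$.

If $|x_p-x_q|<2M$, then $\pi$ has length $O(M)$, so $|y'(s)|=o(b)$ and $s\in R_0$. In this case we are done. Otherwise, choose $i$ with $|y'(s)-ib|\le b/2$. All points of $\pi$ with $|x-c|\le M$ lie in $R_i$, so $\pi$ avoids the other boxes of that parity. One of $p,q$ is at distance at least $M$ from $s$. The geodesic from $s$ to that point starts with $\lfloor M/2\rfloor$ vertices of $P$, all in $R_i$. Among them are $\Omega(M/\log^2n)$ vertex-disjoint bends.

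The regions $Z$ of these bends lie in $R_i$. They are disjoint, since the middle vertices are more than $1$ apart. Each is hit by a sprinkled point independently, with probability $\Omega(\zeta\nu^4)$. By Chebyshev's inequality, with probability at least $1/2$ the number of regions hit is at least half its mean. Lemma~\ref{l:gain} then shortens $\pi$ by
\[
\Omega\bigl(M^{1/20}\nu^7/(\lambda^2\log^2n)\bigr),
\]
which exceeds $\Delta$ for large $a$. So $\pi$ is improvable in $R_i$.

\paragraph{Sprinkling changes probabilities little.}
We now drop these assumptions and return to the Poisson law. Let a box contain $N$ points, and let $\bar N\le5M^{9/5}$ be their expected number before sprinkling. The law of the sprinkled box has density $(1+\zeta)^N\exp(-\zeta\bar N)$ with respect to the original law. This density is at most $3$ when $N\le\bar N+1/\zeta$. Since $\zeta\bar N=o(1/\zeta)$, the sprinkled box violates this inequality with probability $\exp(-\Omega(M^{1/10}))\le n^{-2}$. Hence every event $\mathcal F$ about the contents of the box satisfies
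\begin{equation}\label{eq:sprinkle}
\Pr[\mathcal F\text{ holds after sprinkling}]\le3\Pr[\mathcal F]+n^{-2}.
\end{equation}

\paragraph{Counting the boxes.}
Consider the boxes of one parity, and condition on all points outside them. Let $X_i$ be the least length of a $P$-path from $p$ to $q$ with no inner vertex in any of these boxes other than $R_i$. Let $X'_i$ be the least length of such a path that is also improvable in $R_i$. Either may be infinite. The pairs $(X_i,X_i')$ are independent. By the definition of improvability and~\eqref{eq:sprinkle}, for every real $t$,
\begin{equation}\label{eq:shift}
\tfrac12\Pr[X'_i\le t+\Delta]\le3\Pr[X_i<t]+n^{-2}.
\end{equation}
Let $t^*=\inf\{t:\sum_i\Pr[X_i\le t]\ge\log^2n\}$. If $t^*$ is finite, then by right-continuity and independence, $D(p,q)\le\min_iX_i\le t^*$ except with probability $\exp(-\log^2n)$. On the other hand, $\sum_i\Pr[X_i<t^*]\le\log^2n$. By~\eqref{eq:shift}, the expected number of finite values $X'_i\le t^*+\Delta$ is therefore at most $7\log^2n$; if $t^*=\infty$, let $t\to\infty$ in~\eqref{eq:shift}. By the Chernoff bound, this number is $O(\log^2n)$ except with probability $\exp(-\log^2n)$.

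Thus w.h.p.\ only $O(\log^2n)$ boxes of either parity have $X'_i\le D(p,q)+\Delta$. We showed above that every vertex in question lies in such a box. The lemma follows with $K=O(M^2\log^2n)$.\qed

\section{Oracles with less space}
\subsection{Linear preprocessing}
\begin{proof}[Proof of Theorem~\ref{t:linear}]
As in~\cite[Section~3.3]{KPS}, we bucket the points into a grid of $\lceil n^{1/d}\rceil^d$ cells. Consider a query $(u,v)$. By Lemma~\ref{l:shape}, a shortest path lies in the tube of radius $R=O(\sqrt\kappa L^{3/4})$ around the segment $uv$. The cells meeting the tube form a connected set, which we explore from the cell of $u$. Since $\sqrt\kappa=\Ot(\rho)$ and $\lambda\rho^{d-1}=O(\log n)$, their number is
\[
O(n^{1/d}+\lambda LR^{d-1})=O(n^{1/d})+\Ot(L^{(3d+1)/4}).
\]
W.h.p.\ the same bound holds for the number of points in these cells, and $\Ot(L^{(3d+1)/4})$ of them lie in the tube.

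Apply~\eqref{eq:regular} and Lemma~\ref{l:straight} with $M=\log^2n$ and $\alpha^2=\kappa/\log n$. It follows that each edge of a shortest path has a component of length at most $Y=\Ot(\rho)$ orthogonal to $uv$. Sort the points of the tube into boxes of size $1\times Y\times\cdots\times Y$, with the first side parallel to $uv$. W.h.p.\ each box has $\Ot(1)$ points. We run Dijkstra's algorithm using only the edges within a box or between touching boxes. There are $\Ot(1)$ such edges per vertex, and they include a shortest path. All the events used hold w.h.p.\ for all pairs at once.
\end{proof}

\subsection{A lower bound}
\begin{proof}[Proof of Theorem~\ref{t:lower}]
Since $2Q\le L/2$, a quarter of the annulus with radii $Q$ and $2Q$ around any vertex lies in $\Omega$. So w.h.p.\ there are $\Omega(mQ^2)$ pairs with $Q<|uv|\le2Q$. For each of them, a path with at most $Q$ edges that attains the distance uses a hopset edge $zz'$ with $|zz'|>1$. Both $z$ and $z'$ lie on a shortest $u$--$v$ path in $G$.

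Apply Lemma~\ref{l:straight} with parameters $(\alpha_0,k)$ to this path. The piece from $z$ to $z'$ shows that the sine of the angle between $zz'$ and $uv$ is $\Ot(1/\lambda)$. The pieces from $u$ to $z$ and from $z$ to $v$ then show that $u$ and $v$ are within $\Ot(Q/\lambda)$ of the line $zz'$. They are also within $4Q$ of $z$. So they lie in a rectangle determined by $z$ and $z'$, which w.h.p.\ has $\Ot(Q^2)$ vertices. Each hopset edge therefore serves $\Ot(Q^4)$ of the $\Omega(mQ^2)$ pairs, and the bound follows.
\end{proof}

\end{document}
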